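\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}

\title{The Complexity of Information Preservation\\ under Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
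\maketitle

\begin{abstract}
We consider the problem of computing the $(\eps,\delta)$-locally differentially private mechanism that preserves the most mutual information about an input with a known distribution. Kairouz, Oh and Viswanath, who posed this problem, reduced the case $\delta=0$ to a linear program of exponential size and solved the case $\delta>0$ for binary inputs. We give the first polynomial-time approximation schemes for arbitrary alphabets and distributions. For $\delta=0$ the scheme is fully polynomial. For every fixed $\eps>0$ and arbitrary $\delta$, it finds a $(1-\eta)$-optimal mechanism in time $2^{\tilde O(\eta^{-3})}$ times a fixed polynomial in the input length. Both schemes meet the privacy requirement exactly. We also prove that exact optimization is NP-hard for every fixed $\eps>0$ and $\delta<1$, that is, whenever the problem is not trivial.
\end{abstract}

\section{Introduction}

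Local differential privacy~\citep{warner,klnrs,djw} lets a respondent share data with an untrusted analyst, by passing the data through a random channel whose output depends only weakly on its input. Many channels meet a given privacy requirement, and some tell the analyst more than others. A small survey shows that the best channel need not be a familiar one.

\begin{example}
An analyst asks a question with five equally likely answers. No report may be more than three times as likely under one answer as under another. Under randomized response, the respondent names the true answer with probability $3/7$ and each other answer with probability $1/7$. The mutual information between answer and report is about $0.134$ nats. Another option is to split the answers into groups of two and three, and to name the correct group with probability $3/4$. This gives about $0.126$.

The analyst does better with overlapping groups. Place the answers on a circle and let the respondent name two neighbors. Each of the two pairs containing the true answer is named with probability $1/3$, and each of the other three pairs with probability $1/9$. This gives about $0.145$, which is optimal. Every report favors a set of probability $2/5$, the best available size at this privacy level, and every answer is favored equally often.
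\end{example}

\citet{kov} made the search for the best channel into an optimization problem, with two main objectives. In \emph{hypothesis testing}, one maximizes a divergence between two output distributions. In \emph{information preservation}, one maximizes the mutual information $I(X;Y)$ between the input and the report. Under pure privacy ($\delta=0$) on an alphabet of size $k$, they showed that both problems are linear programs with $2^k$ variables. They pointed out the cost of solving these programs, and identified the optimal mechanisms for very small and very large $\eps$. For approximate privacy ($\delta>0$), they observed that their techniques do not extend, and solved the case $k=2$.

Hypothesis testing under pure privacy has recently been solved in polynomial time~\citep{gnci,ravi}. Those algorithms need the number of hypotheses to be fixed. In information preservation each of the $k$ symbols is a hypothesis of its own, so they do not apply. Approximate privacy adds a further difficulty, because it constrains all reports jointly for each pair of symbols. This leaves the question we address: given a distribution and a privacy level, can the most informative private mechanism be found efficiently?

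\subsection{Our Results and Techniques}

We show that the optimum is hard to compute exactly, but can be approximated arbitrarily well in polynomial time.

\paragraph{Reveal-or-randomize mechanisms are suboptimal.}
For binary inputs, the optimal mechanism reveals the input with probability $\delta$ and otherwise runs a purely private mechanism~\citep{kov}. If this held for all alphabets, approximate privacy would reduce to pure privacy. We show that it fails with three symbols (Proposition~\ref{prop:warmup}).

\paragraph{LP formulation, and an FPTAS for pure privacy.}
The linear program for $\delta=0$ has one variable for each subset of the alphabet. The value of a subset is a concave function of its probability, so separation in the dual program resembles a knapsack problem. This gives a fully polynomial-time approximation scheme (FPTAS), with $\eps$ part of the input, and a pseudo-polynomial algorithm for high precision (Theorem~\ref{thm:fptas}).

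\paragraph{Hardness of exact computation.}
For every fixed $\eps>0$ and $\delta<1$, exact optimization is NP-hard (Theorem~\ref{thm:hard}). We reduce from \textsc{Partition}. Two heavy symbols force a near-optimal mechanism to split the alphabet in two, and light symbols encode the integers. The main work is to exclude all the other ways of spending the budget $\delta$. We do this with one inequality that bounds the value of an arbitrary report in terms of the budget it consumes.

\paragraph{Approximation under approximate privacy.}
For fixed $\eps>0$ and arbitrary $\delta$, we give an approximation scheme in which the exponent of the input length does not depend on the accuracy (Theorem~\ref{thm:eptas}). We group the symbols into a few blocks and prove that a near-optimal mechanism needs only two kinds of report: those that name the input, and those whose probability depends only on its block. To see this, we let each block imitate a random symbol of similar probability, and we replace unusually informative reports by the name of the input. The replacement can violate privacy for a particular pair of imitated symbols. Averaged over the random choice, it increases $\delta$ by a factor close to one, which is cheap to repair. A small linear program then finds a near-optimal mechanism of this form.

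We do not determine whether an FPTAS exists when $\delta>0$.

\subsection{Related Works}

\paragraph{Optimal locally private mechanisms}
The closest work is \citet{kov}, whose linear program we use. For information preservation, they prove that a binary mechanism which splits the alphabet as evenly as possible is optimal when $\eps$ is below a threshold depending on the input distribution. This already connects the problem to \textsc{Partition}, but does not give hardness at a fixed $\eps$. They also prove that randomized response is optimal for sufficiently large $\eps$. \citet{wang} solve the pure problem for the uniform distribution by reporting a random subset of fixed size. To our knowledge, no polynomial-time approximation scheme was known for general distributions, even when $\delta=0$.

\paragraph{Computational aspects of private hypothesis testing}
For two hypotheses, \citet{pajl} give an algorithm that is polynomial when the number of outputs is fixed. \citet{gnci} give an $O(k^3)$ algorithm without this restriction. \citet{ravi} gives a polynomial-time algorithm, to within any additive error, for any fixed number of hypotheses. For an unbounded number of hypotheses, Ravi shows that the best polynomial-time approximation factor for the mutual information under a uniform prior tends to $2/\pi$ as $\eps\to0$, unless $\mathsf{NP}=\mathsf{RP}$. Our schemes show that this barrier does not arise for $I(X;Y)$. \citet{bv} prove NP-hardness for the information bottleneck and the privacy funnel, in which the constraint is itself a mutual information.

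\paragraph{Approximation schemes}
Our FPTAS combines two standard tools: the ellipsoid method with an approximate dual oracle~\citep{kk,gls}, and trimming of a knapsack dynamic program~\citep{ik,woeginger}. Treating large items individually and small items in groups is also standard~\citep{hs}. Our last linear program approximates the objective on a finite net of posteriors and imposes the constraints exactly. \citet{yz} use this device for Bayesian persuasion under approximate best response.

\section{Preliminaries}

\subsection{Mechanisms and privacy}

\paragraph{Basic setting and notation.}
The input $X$ has distribution $P$ on $[k]$, with $k\ge2$ and rational probabilities $p_x>0$. Logarithms are natural. We write
\[
\ell_x=\ln(1/p_x),\qquad H=\sum_xp_x\ell_x,\qquad \rho=1-\max_xp_x .
\]
The parameters $\lambda=e^\eps>1$ and $\delta\in[0,1]$ are rational, and $N$ is the bit length of $(P,\lambda,\delta)$. The accuracy parameter $\eta\le1/4$ is the reciprocal of an integer. For a vector $\alpha$ and a set $S$, let $\alpha(S)=\sum_{x\in S}\alpha_x$.

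\paragraph{Mechanisms.}
A mechanism $Q$ is a finite list of \emph{columns} $c_y\in\mathbb{R}_{\ge0}^k$ with $\sum_yc_y=\ones$. The entry $c_y(x)$ is the probability of report $y$ on input $x$.

\begin{definition}[Local differential privacy]
A mechanism is \emph{$(\eps,\delta)$-private}, or simply \emph{private}, if
\begin{equation}\label{eq:ldp}
\sum_y\big(c_y(x)-\lambda c_y(x')\big)_+\le\delta\qquad\text{for all }x,x'\in[k].
\end{equation}
\end{definition}

Merging reports, that is, adding their columns, preserves \eqref{eq:ldp}.

\subsection{Information preservation}

\paragraph{The value of a column.}
Let $\phi(z)=z\ln z$, with $\phi(0)=0$. The mutual information between input and report is
\[
I(Q)=\sum_y\mu(c_y),\qquad\text{where}\quad \mu(c)=\sum_xp_x\phi(c(x))-\phi(p\cdot c).
\]
A nonzero column $c$ induces the posterior $\pi^c_x=p_xc(x)/(p\cdot c)$. For every positive probability vector $\pi$,
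\begin{equation}\label{eq:var}
\mu(c)=\sum_xp_xc(x)\ln\frac{\pi_x}{p_x}+(p\cdot c)\,\KL(\pi^c\,\|\,\pi).
\end{equation}
Thus $\mu$ is a supremum of linear functions, so it is convex, positively homogeneous and subadditive. Its value at the $x$-th unit vector is $p_x\ell_x$.

\paragraph{The objective.}
Let $\OPT_{\eps,\delta}$, or $\OPT$, be the supremum of $I(Q)$ over private mechanisms. Infinite report spaces add nothing, since mutual information is a supremum over finite quantizations and these preserve privacy.

\begin{lemma}\label{lem:lower}
Let $\Lambda=\frac12\big(\frac{\lambda-1}{\lambda+1}\big)^2$. Then $\OPT\ge\delta H$, $\OPT\ge\Lambda\rho$, and $H\ge\rho\ln2$.
\end{lemma}
\begin{proof}
For the first bound, name the input with probability $\delta$ and otherwise send a fixed report. For the second, report correctly with probability $\lambda/(\lambda+1)$ whether the input lies in a set $S$. By Pinsker's inequality, this has value at least $4\Lambda P(S)(1-P(S))$. The average over uniformly random $S$ is $\Lambda(1-\sum_xp_x^2)\ge\Lambda\rho$. The third bound holds because every symbol other than a most likely one has $p_x\le1/2$.
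\end{proof}

\begin{remark}[The trivial cases]
If $\delta=1$, revealing the input is allowed. If $\eps=0$, then \eqref{eq:ldp} says that any two rows are within total variation distance $\delta$. Such a channel contracts relative entropy by a factor $\delta$~\citep{cohen}, so the optimum is $\delta H$.
\end{remark}

\section{Warmup: failure of reveal-or-randomize}

A \emph{reveal-or-randomize} mechanism names the input with probability $\delta$, and otherwise runs an $(\eps,0)$-private mechanism. The best one has value $\delta H+(1-\delta)\OPT_{\eps,0}$. This is optimal for two symbols~\citep{kov}, but not for three.

\begin{proposition}[Suboptimality of reveal-or-randomize]\label{prop:warmup}
There is an instance with $k=3$ in which $\OPT_{\eps,\delta}>\delta H+(1-\delta)\OPT_{\eps,0}$.
\end{proposition}

The instance is in Example~\ref{ex:warmup}, and the calculation is in Appendix~\ref{app:warmup}. Under pure privacy, a report that favors the rare symbol must leave both common symbols possible. With $\delta>0$, it pays to use two such reports, each of which rules out one common symbol.

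\begin{example}\label{ex:warmup}
Let $\lambda=100$, $\delta=1/2$, and $P\propto(1,1,\frac1{100})$. Consider the four columns
\[
\tfrac1{202}(100,1,1),\qquad\tfrac1{202}(1,100,1),\qquad\tfrac{99}{20200}(1,0,100),\qquad\tfrac{99}{20200}(0,1,100).
\]
The remaining probability in each row goes to a report that names the input.
\end{example}

\section{LP formulation and algorithm for pure privacy}

In this section $\delta=0$. For $S\subseteq[k]$, let $s_S$ be the vector that equals $\lambda$ on $S$ and $1$ elsewhere. Then $\mu(s_S)=g(P(S))$, where
\begin{equation}\label{eq:g}
g(t)=t\lambda\ln\lambda-\phi\big(1+(\lambda-1)t\big),\qquad g''(t)=-\frac{(\lambda-1)^2}{1+(\lambda-1)t}.
\end{equation}
The function $g$ is concave on $[0,1]$ and vanishes at both endpoints. We recall the linear program of \citet{kov}, with its short proof.

\begin{lemma}[\citep{kov}]\label{lem:lp}
$\OPT_{\eps,0}$ is the value of the linear program
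\begin{equation}\label{eq:lp}
\text{maximize}\quad\sum_S\theta_S\,g(P(S))\qquad\text{subject to}\quad\sum_S\theta_Ss_S=\ones,\quad\theta\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
A feasible $\theta$ gives a private mechanism with columns $\theta_Ss_S$. Conversely, a nonzero column of a private mechanism is a positive multiple of a point of $[1,\lambda]^k$. It is therefore a nonnegative combination of the vertices $s_S$. Splitting the column accordingly does not lower the value, by subadditivity.
\end{proof}

The dual program minimizes $\alpha\cdot\ones$ subject to $\alpha\cdot s_S\ge g(P(S))$ for all $S$. For a given $\alpha$, a short list of these constraints approximately implies the rest.

\begin{lemma}\label{lem:trim}
Given a rational vector $\alpha$, one can compute a family $\mathcal F(\alpha)$ of subsets of $[k]$ with the following property. For every $S$ there is $S'\in\mathcal F(\alpha)$ such that
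\[
\alpha\cdot s_{S'}\le\alpha\cdot s_S\qquad\text{and}\qquad g(P(S'))\ge(1-\eta)\,g(P(S)).
\]
The running time is polynomial in $N$, $1/\eta$ and the bit length of $\alpha$.
\end{lemma}
\begin{proof}
Cover $[\min_xp_x,1]$ by polynomially many buckets, each of ratio $1+\eta/k$, and give $0$ its own bucket. Start with $\mathcal F_0=\{\emptyset\}$. To form $\mathcal F_j$, consider the sets $S$ and $S\cup\{j\}$ for $S\in\mathcal F_{j-1}$. Classify each resulting set $U$ by the buckets of $P(U)$ and $P([j]\setminus U)$, and keep one set of least $\alpha(U)$ for each pair of buckets.

By induction, every $S\subseteq[j]$ has a representative $S'\in\mathcal F_j$ with $\alpha(S')\le\alpha(S)$, such that $P(S')$ and $P([j]\setminus S')$ are at least $(1+\eta/k)^{-j}$ times the corresponding masses for $S$. Take $\mathcal F(\alpha)=\mathcal F_k$, and write $t=P(S)$ and $t'=P(S')$. Then $t'\ge(1-\eta)t$ and $1-t'\ge(1-\eta)(1-t)$. By concavity, $g(t')\ge\frac{t'}{t}g(t)$ if $t'<t$, and $g(t')\ge\frac{1-t'}{1-t}g(t)$ if $t'>t$.
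\end{proof}

We use the ellipsoid method in the following form~\citep[Section 6.4]{gls}. It queries rational points of $\mathbb{R}^k$. An oracle either accepts a point or returns a linear inequality that the point violates. Within time polynomial in $k$ and a bound on the bit length of these inequalities, either a point is accepted or the returned inequalities have no common solution. The oracle may be approximate, because a run without acceptance is consistent with an exact oracle for the polyhedron defined by the returned inequalities.

\begin{theorem}[FPTAS for pure privacy]\label{thm:fptas}
For $\delta=0$, a private mechanism with at most $k$ reports and value at least $(1-\eta)\OPT$ can be computed in time $\poly(N,1/\eta)$. If all $p_x$ are multiples of $1/D$, one with value at least $\OPT-2^{-b}$ can be computed in time $\poly(N,D,b)$.
\end{theorem}
\begin{proof}
Let $\xi=\eta\Lambda\rho\le\eta\,\OPT$. Let $\tilde g(S)\in[g(P(S))-\xi,\,g(P(S))]$ be a rational approximation of polynomial bit length. For a threshold $\tau$, run the ellipsoid method with the following oracle. It checks $\alpha\cdot\ones\le\tau$, and checks $\alpha\cdot s_S\ge\tilde g(S)$ for all $S\in\mathcal F(\alpha)$. It returns a violated inequality if there is one, and accepts otherwise.

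\textbf{Case 1. Some $\alpha$ is accepted.} By Lemma~\ref{lem:trim}, $\alpha\cdot s_S\ge(1-\eta)g(P(S))-\xi$ for every $S$. Multiply by an optimal $\theta_S$ and sum. Since $\sum_S\theta_S\le1$,
\[
\tau\ge\alpha\cdot\ones\ge(1-\eta)\OPT-\xi\ge(1-2\eta)\OPT .
\]

\textbf{Case 2. The returned inequalities have no solution.} Restrict \eqref{eq:lp} to $\emptyset$ and the sets returned, with coefficients $\tilde g$. This program is feasible and bounded, so by duality its value exceeds $\tau$. A basic optimal solution is a private mechanism with at most $k$ reports and value greater than $\tau$.

Case 1 cannot occur for $\tau=-2\xi$, and Case 2 cannot occur for $\tau\ge k$. Bisection over the multiples of $\xi$ therefore finds a $\tau$ in Case 2 such that $\tau+\xi$ is in Case 1. The resulting mechanism has value at least $(1-3\eta)\OPT$. Replacing $\eta$ by $\eta/3$ proves the first statement.

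For the second, use one bucket for each multiple of $1/D$, so that Lemma~\ref{lem:trim} holds with no loss. The same argument with $\xi=2^{-b-1}$ gives value at least $\OPT-2\xi$.
\end{proof}

\section{Hardness of computing the exact optimal mechanism}\label{sec:hard}

The optimal value involves logarithms, so we take exact computation to mean finding $b$ bits of it in time polynomial in $N$ and $b$.

\begin{theorem}\label{thm:hard}
Fix $\eps>0$ and $\delta\in[0,1)$. Given $P$ and an integer $b$ in unary, it is NP-hard to compute $\OPT$ to within $2^{-b}$. It is also NP-hard to find a private mechanism of value at least $\OPT-2^{-b}$.
\end{theorem}
\begin{proof}
An instance of \textsc{Partition} consists of positive integers $n_1,\dots,n_m$ with even sum $2T$. It is a YES instance if some of them sum to $T$. This problem is NP-complete~\citep{karp}.

\paragraph{Alphabet and distribution.}
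There are two heavy symbols $+,-$ and $m$ light symbols, with
\[
p_+=p_-=a=\frac{1-r}2,\qquad p_i=\frac{r\,n_i}{2T}\quad(i\in[m]).
\]
Here $r\in(0,1/2)$ is a sufficiently small rational constant that depends only on $\lambda$.

\paragraph{Target value.}
Let $V=2g(1/2)/(\lambda+1)$ be the value of randomized response on a fair bit, so that $0<V<\ln2$. Define
\[
I^\star=\delta H+(1-\delta)V,\qquad G=\frac{(\lambda-1)^2r^2}{8\lambda^2T^2}.
\]

\begin{claim}\label{cl:yes}
For a YES instance, $\OPT\ge I^\star$.
\end{claim}
\begin{proof}
Let $S$ consist of $+$ and light symbols whose integers sum to $T$. Then $P(S)=1/2$. Name the input with probability $\delta$, and otherwise use the columns $s_S/(\lambda+1)$ and $s_{S^c}/(\lambda+1)$. This mechanism is private and has value $I^\star$.
\end{proof}

\begin{claim}\label{cl:no}
For a NO instance, $\OPT\le I^\star-(1-\delta)G/\lambda$.
\end{claim}

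To prove this, we charge each column for the probability and the privacy budget it uses. Define the constants
\[
\omega=\frac{g'(1/2)}{\lambda-1},\qquad K_0=|\omega|+1+\ln(4\lambda),\qquad\gamma=K_0+\ln\lambda,
\]
which depend only on $\lambda$, and set
\[
A=\frac{V-r\omega}2,\qquad B=a\ln\frac1a-A-r\gamma,\qquad\beta_i=\frac{\ell_i-\omega}2 .
\]
As $r\to0$, we have $B\to(\ln2-V)/2>0$ and $\beta_i\ge(\ln(1/r)-\omega)/2\to\infty$. So we may assume that $B$ and all $\beta_i$ are positive. For a column $c$, write $u=\max\{c(+),c(-)\}$, $v=\min\{c(+),c(-)\}$ and $z_i=c(i)$. Its charge is
\begin{align*}
W(c)={}&A(u+v)+B(u-\lambda v)_+\\
&+\sum_ip_i\Big[\omega z_i+\beta_i(z_i-\lambda u)_++\beta_i(z_i-\lambda v)_++\gamma(u-\lambda z_i)_+\Big].
\end{align*}
The coefficients make $W$ agree with $\mu$ on the columns used in Claim~\ref{cl:yes}. The next lemma, proved in Appendix~\ref{app:column}, covers all columns.

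\begin{lemma}\label{lem:column}
If $r$ is sufficiently small in terms of $\lambda$, then for a NO instance every $c\ge0$ satisfies $W(c)-\mu(c)\ge Gv$.
\end{lemma}

\begin{proof}[Proof of Claim~\ref{cl:no}]
Sum over the columns of a private mechanism. The quantities $u+v$ and $z_i$ sum to $2$ and $1$, respectively. Each of
\[
(u-\lambda v)_+,\qquad(z_i-\lambda u)_++(z_i-\lambda v)_+,\qquad(u-\lambda z_i)_+
\]
sums to at most $2\delta$, by two instances of \eqref{eq:ldp}. Hence
\begin{align*}
\sum_yW(c_y)&\le2A+r\omega+2\delta\Big(B+r\gamma+\sum_ip_i\beta_i\Big)\\
&=V+\delta\Big(2a\ln\frac1a+\sum_ip_i\ell_i-2A-r\omega\Big)=V+\delta(H-V)=I^\star.
\end{align*}
Also $\lambda v\ge c(+)-(c(+)-\lambda c(-))_+$, so $v$ sums to at least $(1-\delta)/\lambda$. Lemma~\ref{lem:column} now gives the claim.
\end{proof}

The gap between the two claims is $\Omega(T^{-2})$. The number $I^\star$, and the value of any explicitly given mechanism, can be computed to this accuracy in polynomial time. So solving either task in the theorem with $b=O(\log T)$ decides \textsc{Partition}.
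\end{proof}

\section{Approximation algorithm for approximate privacy}

We now allow any $\delta\in[0,1]$.

\begin{theorem}\label{thm:eptas}
Fix $\eps>0$. Given $P$, $\delta$ and $\eta$, an $(\eps,\delta)$-private mechanism of value at least $(1-\eta)\OPT$ can be computed in time $2^{O(\eta^{-3}\log^2(1/\eta))}\cdot\poly(N)$. The constant in the $O(\cdot)$ depends only on $\eps$.
\end{theorem}

In Section~\ref{sec:structure} we show that some near-optimal mechanism treats the symbols in a small number of blocks. In Section~\ref{sec:algorithm} we find such a mechanism by linear programming. Throughout, symbol $1$ is a most likely symbol, so $p_x\le\rho$ for $x\ne1$.

\subsection{Structural properties}\label{sec:structure}

\paragraph{Levels.}
Let $h_0=0$, $h_{j+1}=h_j+1+\lfloor\eta h_j\rfloor$, and $\tau_j=\rho(1+\eta)^{-h_j}$. Let $J-1$ be the first index with $\tau_{J-1}\le\eta\rho/k$. A symbol $x\neq1$ has level $j<J-1$ if $\tau_{j+1}<p_x\le\tau_j$, and level $J-1$ if $p_x\le\tau_{J-1}$. Since $h_1=1$ and $h_{j+1}\ge(1+\eta)h_j$,
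\begin{equation}\label{eq:J}
J=O\big(\eta^{-1}(\ln(1/\eta)+\ln\ln(3k))\big).
\end{equation}

\paragraph{Classes and blocks.}
Set
\[
K=\lceil2\lambda^2/\eta\rceil,\qquad\bar q=\frac{\eta\rho}{KJ}.
\]
A symbol $x$ is \emph{large} if $x=1$ or $p_x>\bar q$. Each large symbol forms its own \emph{class} and its own \emph{block}. The other symbols of each level form one \emph{light class}. Split each light class into blocks by starting from singletons and repeatedly merging two blocks of mass at most $\bar q/2$. Every block of a light class then has mass at most $\bar q$, and at most one per class has mass at most $\bar q/2$. The number of blocks is
\begin{equation}\label{eq:n}
n\le1+2\rho/\bar q+J=O(KJ/\eta).
\end{equation}

Symbols in the same class are worth about the same when revealed.

\begin{lemma}\label{lem:spread}
Let $\ell_C=\min_{x\in C}\ell_x$ for each class $C$. Then $\sum_C\sum_{x\in C}p_x(\ell_x-\ell_C)\le4\eta H$.
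\end{lemma}
\begin{proof}
Large symbols contribute nothing. In a light class of level $j<J-1$,
\[
\ell_x-\ell_C\le(1+\eta h_j)\ln(1+\eta)\le\eta+\eta\ln(\rho/\tau_j)\le\eta(1+\ell_x).
\]
At level $J-1$, each symbol contributes at most $p_x\ln(\tau_{J-1}/p_x)\le\tau_{J-1}\le\eta\rho/k$. The total is at most $\eta(2\rho+H)$, which is at most $4\eta H$ by Lemma~\ref{lem:lower}.
\end{proof}

\begin{definition}[Block mechanism]
A block mechanism consists of numbers $e_B\ge0$ and columns $d_y$ that are constant on blocks, with $e_B+\sum_yd_y(B)=1$ for every block $B$. On input $x\in B$, it names $x$ with probability $e_B$ and reports $y$ with probability $d_y(B)$. It is \emph{admissible} if
\begin{equation}\label{eq:adm}
e_B+\sum_y\big(d_y(B)-\lambda d_y(B')\big)_+\le\delta\qquad\text{for all blocks }B,B',\text{ including }B=B'.
\end{equation}
\end{definition}

An admissible block mechanism is private. Writing $H_B=\sum_{x\in B}p_x\ell_x$, its value is $\sum_Be_BH_B+\sum_y\mu(d_y)$.

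\begin{lemma}[Block mechanisms are nearly optimal]\label{lem:block}
For every private mechanism $Q$, there is an admissible block mechanism of value at least $(1-2\eta)\big(I(Q)-4\eta\delta H-\eta\rho\big)$.
\end{lemma}
\begin{proof}
Let $c_y$ be the columns of $Q$. For a class $C$, let $P_C$ be $P$ conditioned on $C$, and let $\bar c_y(C)=\E_{x\sim P_C}c_y(x)$. Averaging \eqref{eq:ldp} over $x'\sim P_C$ and using convexity gives
\begin{equation}\label{eq:avg}
\sum_y\big(c_y(x)-\lambda\bar c_y(C)\big)_+\le\delta
\end{equation}
for every symbol $x$ and every class $C$. Since $z\le2(z-z')_+$ whenever $z\ge2z'\geq 0$, it follows that
\begin{equation}\label{eq:tail}
\sum_yc_y(x)\,\ind{c_y(x)\ge2\lambda\bar c_y(C)}\le2\delta .
\end{equation}

\paragraph{Construction.}
For $x\in C$, truncate the entries of $Q$ and record the mass removed:
\[
t_y(x)=\min\{c_y(x),K\bar c_y(C)\},\qquad f_x=\sum_y\big(c_y(x)-t_y(x)\big).
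\]
By \eqref{eq:avg} and $K\ge\lambda$, we have $f_x\le\delta$. Independently for each block $B$, draw a representative $X_B\sim P_C$, where $C$ is the class containing $B$. Define a block mechanism $Q'$ with one column for each report $y$ and each possible outcome $\mathbf x=(x_B)_B$ of these draws:
\[
d_{\mathbf x,y}(B)=\Pr[(X_{B'})_{B'}=\mathbf x]\;t_y(x_B),\qquad e_B=\E f_{X_B}.
\]
Each row sums to one.

\paragraph{Privacy.}
Condition \eqref{eq:adm} holds for $B=B'$, because $e_B\le\delta$. Let $B\ne B'$ lie in classes $C$ and $C'$, which may coincide. For a fixed $y$, abbreviate
\[
c=c_y(X_B),\quad t=t_y(X_B),\quad\bar c=\bar c_y(C),
\]
and define $c',t',\bar c'$ likewise for $B'$. The left side of \eqref{eq:adm} equals $\sum_y\E[(c-t)+(t-\lambda t')_+]$. We have
\begin{align}
(t-\lambda t')_+&\le(t-\lambda c')_++c\,\ind{c'>K\bar c'}\,\ind{c>\lambda K\bar c'},\label{eq:err1}\\
(c-t)+(t-\lambda c')_+&\le(c-\lambda c')_++c\,\ind{\lambda c'>K\bar c}.\label{eq:err2}
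\end{align}
Inequality \eqref{eq:err1} is clear if $t'=c'$. Otherwise $t'=K\bar c'<c'$, and the left side is at most $c$ and vanishes unless $c>\lambda K\bar c'$. Inequality \eqref{eq:err2} is clear if $t=c$ or $t\ge\lambda c'$. Otherwise $t=K\bar c<\lambda c'$, and the left side is at most $c$.

We bound the two error terms using the independence of $X_B$ and $X_{B'}$. Average the one in \eqref{eq:err1} over $X_{B'}$. By Markov's inequality, the result is at most $\frac1K\,c\,\ind{c\ge2\lambda\bar c'}$. Average the one in \eqref{eq:err2} over $X_B$. Since $K\ge2\lambda^2$, the result is
\[
\bar c\,\ind{\lambda c'>K\bar c}\le\frac\lambda K\,c'\,\ind{c'\ge2\lambda\bar c}.
\]
Now sum over $y$, and apply \eqref{eq:ldp} to the main term and \eqref{eq:tail} to both error terms. The left side of \eqref{eq:adm} is at most
\begin{equation}\label{eq:viol}
\delta+\frac{2\delta}K+\frac{2\lambda\delta}K\le(1+2\eta)\delta .
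\end{equation}

\paragraph{Value.}
By subadditivity,
\begin{equation}\label{eq:peel}
I(Q)\le\sum_xp_xf_x\ell_x+\sum_y\mu(t_y).
\end{equation}
We compare each sum with its counterpart in $Q'$. For the first, Lemma~\ref{lem:spread} gives
\begin{equation}\label{eq:loss1}
\sum_xp_xf_x\ell_x-\sum_Be_BH_B=\sum_C\sum_{x\in C}p_x\big(f_x-\E_{P_C}f\big)(\ell_x-\ell_C)\le4\eta\delta H .
\end{equation}
For the second, fix $y$, and let $Z=\sum_BP(B)t_y(X_B)$ and $\bar Z=\E Z=p\cdot t_y$. If $\bar Z=0$ there is no loss, so suppose $\bar Z>0$. By homogeneity,
\[
\sum_{\mathbf x}\mu(d_{\mathbf x,y})=\E\Big[\sum_BP(B)\phi(t_y(X_B))-\phi(Z)\Big]=\mu(t_y)-\big(\E\phi(Z)-\phi(\bar Z)\big).
\]
The inequality $\ln z\le z-1$ gives $\E\phi(Z)-\phi(\bar Z)\le\mathrm{Var}(Z)/\bar Z$. Only light classes contribute to the variance. Their blocks have mass at most $\bar q$, and $t_y\le K\bar c_y(C)$ on $C$. Therefore
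\[
\mathrm{Var}(Z)\le\sum_{C\text{ light}}\bar q\,K\bar c_y(C)\,P(C)\,\E_{P_C}t_y\le\bar qK\bar Z\sum_{C\text{ light}}\bar c_y(C).
\]
Since $\sum_y\bar c_y(C)=1$, the total loss over all $y$ is at most $\bar qKJ=\eta\rho$. With \eqref{eq:peel} and \eqref{eq:loss1}, this gives $I(Q')\ge I(Q)-4\eta\delta H-\eta\rho$.

Finally, run $Q'$ with probability $1/(1+2\eta)$, and otherwise send a new fixed report. This divides both the value and the left side of \eqref{eq:adm} by $1+2\eta$. By \eqref{eq:viol}, the result is admissible.
\end{proof}

\subsection{Algorithm}\label{sec:algorithm}

For columns that are constant on blocks, we may regard each block as one symbol of probability $P(B)$. Given a positive probability vector $\pi$ on the blocks, define
\[
L_\pi(d)=\sum_BP(B)\,d(B)\ln\frac{\pi_B}{P(B)} .
\]
By \eqref{eq:var}, $\mu(d)-L_\pi(d)=(p\cdot d)\,\KL(\pi^d\|\pi)\ge0$, where $\pi^d$ is now the posterior on blocks. We use one report for each $\pi$ in a finite net. Since $\OPT$ can be as small as a constant times $\rho$, the error of the net must scale with $\rho$.

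Let $\Pi$ consist of the vectors $\pi=(1-s,\;s\,w/\|w\|_1)$, whose first coordinate belongs to the block $\{1\}$. Here $s$ ranges over $(1-\eta),(1-\eta)^2,\dots$, up to and including the first value that is at most $\eta\rho$. The vector $w$ ranges over positive integer vectors of length $n-1$ with $\|w\|_1\le n/\eta+n$. Then
\begin{equation}\label{eq:net}
|\Pi|\le\big(e(1+1/\eta)\big)^n\cdot O\big(\eta^{-1}\ln(1/(\eta\rho))\big).
\end{equation}

\begin{lemma}\label{lem:net}
Let $\nu$ be a distribution on the blocks with mass $s_\nu$ outside $\{1\}$. Some $\pi\in\Pi$ satisfies $\KL(\nu\|\pi)\le3\eta s_\nu+2\eta\rho$.
\end{lemma}
\begin{proof}
Take the largest grid value $s\le s_\nu$, or the smallest grid value if there is none. Then $s_\nu/s\le1/(1-\eta)$ and $(1-s_\nu)/(1-s)\le1/(1-\eta\rho)$. So the binary relative entropy between $s_\nu$ and $s$ is at most $2\eta s_\nu+2\eta\rho$.

Let $\nu'$ be $\nu$ conditioned on the blocks other than $\{1\}$, chosen arbitrarily if $s_\nu=0$. Take $w_B=\lfloor n\nu'_B/\eta\rfloor+1$. Then $w_B/\|w\|_1\ge\nu'_B/(1+\eta)$, so $\KL(\nu'\,\|\,w/\|w\|_1)\le\eta$. The chain rule for relative entropy completes the proof.
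\end{proof}

The algorithm solves the program in Figure~\ref{fig:lp}. The positive parts are linearized with auxiliary variables. Each objective coefficient belonging to block $B$ is rounded down to a rational number, with error at most $\eta\rho P(B)$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{align*}
\text{maximize}\quad&\sum_Be_BH_B+\sum_{\pi\in\Pi}L_\pi(d_\pi)\\
\text{subject to}\quad&e_B+\sum_{\pi\in\Pi}\big(d_\pi(B)-\lambda d_\pi(B')\big)_+\le\delta&&\forall B,B'\\
&e_B+\sum_{\pi\in\Pi}d_\pi(B)=1&&\forall B\\
&e_B\ge0,\quad d_\pi(B)\ge0&&\forall B,\ \forall\pi\in\Pi
\end{align*}
\end{minipage}}
\caption{LP for a near-optimal block mechanism.}\label{fig:lp}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
Every feasible solution is an admissible block mechanism, and its value is at least its objective value.

Conversely, take an admissible block mechanism. Assign each nonzero column $d_y$ the vector $\pi$ that Lemma~\ref{lem:net} gives for its posterior, and merge the columns with the same $\pi$. The result is feasible. Each $L_\pi$ is linear, so the objective falls short of the original value by at most
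\[
\sum_y\Big(3\eta\sum_{B\ne\{1\}}P(B)d_y(B)+2\eta\rho\,(p\cdot d_y)\Big)\le5\eta\rho .
\]
Rounding the coefficients loses at most another $\eta\rho$. By Lemmas~\ref{lem:block} and~\ref{lem:lower}, the computed mechanism has value at least
\[
(1-2\eta)(\OPT-4\eta\delta H-\eta\rho)-6\eta\rho\ge\big(1-(6+7/\Lambda)\eta\big)\OPT .
\]
Since $\Lambda$ depends only on $\eps$, dividing $\eta$ by a constant gives the stated guarantee.

It remains to bound the running time. By \eqref{eq:J} and \eqref{eq:n},
\[
n=O\big(\eta^{-3}(\ln(1/\eta)+\ln\ln(3k))\big).
\]
So there is an integer $\Gamma=O(\eta^{-3}\ln(1/\eta))$ such that the first factor in \eqref{eq:net} is at most $\big(\ln(3k)/\eta\big)^\Gamma$. Using $(\ln(3k))^\Gamma\le\Gamma!\cdot3k$, this is at most $2^{O(\eta^{-3}\log^2(1/\eta))}\cdot k$. The program therefore has bit length $2^{O(\eta^{-3}\log^2(1/\eta))}\cdot\poly(N)$, and it can be constructed and solved in time polynomial in that length.
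\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:warmup}}\label{app:warmup}

\begin{proof}
Condition \eqref{eq:ldp} is equivalent to $\sum_y\min\{c_y(x),\lambda c_y(x')\}\ge1-\delta$. In Example~\ref{ex:warmup}, this sum is $\frac{100}{202}+\frac1{202}=\frac12$ for the pair $(1,2)$, and at least that for $(1,3)$. For $(3,1)$ it is $\frac2{202}+\frac{9900}{20200}=\frac12$. The other pairs are symmetric, so the mechanism is private.

We compare conditional entropies, since $I(Q)=H-H(X\mid Y)$. For a column $c$, let $w=(c(1),c(2),c(3)/100)$ and
\[
F(c)=\phi(w_1+w_2+w_3)-\phi(w_1)-\phi(w_2)-\phi(w_3).
\]
Then $2.01\,H(X\mid Y)=\sum_yF(c_y)$. Reports that name the input contribute zero. We have $F(100,1,1)\in(5.712,5.713)$ and $F(1,0,100)=2\ln2$. The mechanism in the example therefore has
\[
\sum_yF(c_y)<\frac{5.713}{101}+\frac{99}{10100}\cdot2\ln2<0.0702 .
\]

For pure privacy, take $\alpha=(0.056,\,0.056,\,0.0318)$. The following table shows that $F(s_S)\ge\alpha\cdot s_S$.
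\[
\begin{array}{c|ccccc}
S&\emptyset&\{1\}&\{3\}&\{1,3\}&\{1,2\}\\\hline
\alpha\cdot s_S&0.1438&5.6878&3.292&8.836&11.2318\\
\text{lower bound on }F(s_S)&1.386&5.712&3.295&11.2&138
\end{array}
\]
The remaining sets follow by symmetry and from $s_{[3]}=100\,s_\emptyset$. By Lemma~\ref{lem:lp}, every $(\eps,0)$-private mechanism has $\sum_yF(c_y)\ge\alpha\cdot\ones=0.1438$. Every reveal-or-randomize mechanism thus has $\sum_yF(c_y)\ge0.0719>0.0702$.
\end{proof}

\section{Proof of Lemma~\ref{lem:column}}\label{app:column}

\begin{proof}
Let $\Delta=W-\mu$. Constants in $O(\cdot)$ depend only on $\lambda$, and $r$ is chosen after all of them. By symmetry, assume $c(+)=u$, and write $c=(u,v,z)$. We first lower the light entries, keeping $u$ and $v$ fixed and without increasing $\Delta$.

\paragraph{Reduction to $z_i\le\lambda u$.}
Suppose $z_i=\lambda u+t$ with $t>0$, and lower $z_i$ to $\lambda u$. Then $W$ falls by exactly $p_it(\omega+2\beta_i)=tp_i\ell_i$. By subadditivity, $\mu$ falls by at most this amount. So we may assume $z_i\le\lambda u$ for all $i$. If $u=0$, then $c=0$ and we are done. Otherwise, by homogeneity, take $u=1$.

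\paragraph{Reduction to $z_i\le\lambda v$.}
On the range $\lambda v<z_i\le\lambda$, we have $p\cdot c\ge a\ge1/4$, and so
\[
\frac{\partial\mu}{\partial z_i}=p_i\ln\frac{z_i}{p\cdot c}\le p_i\ln(4\lambda).
\]
On the same range, $W$ has slope at least $p_i(\omega+\beta_i-\lambda\gamma)$. This is the larger slope when $r$ is small. So we may assume $z_i\le\lambda v$ for all $i$, and the terms of $W$ containing $\beta_i$ vanish.

\paragraph{Separating the heavy symbols.}
Let $M=a(1+v)+\sum_ip_iz_i$. For the columns that remain,
\begin{equation}\label{eq:split}
\Delta(1,v,z)=(1-r)\sigma(v)+R(v,z)+\sum_ip_i\big[\gamma(1-\lambda z_i)_+-\phi(z_i)\big],
\end{equation}
where
\begin{align*}
\sigma(v)={}&\frac V2(1+v)+\frac{\ln2-V}2(1-\lambda v)_+-\frac{\phi(v)}2+\phi\Big(\frac{1+v}2\Big),\\
R(v,z)={}&(A-aV)(1+v)+\big(B-a(\ln2-V)\big)(1-\lambda v)_+\\
&+\omega\sum_ip_iz_i+\phi(M)-(1-r)\,\phi\Big(\frac{1+v}2\Big).
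\end{align*}

We have $\sigma(0)=\sigma(1/\lambda)=0$ and $\sigma(1)=V>0$. Inside each of the intervals $[0,1/\lambda]$ and $[1/\lambda,1]$, we have $\sigma''(v)=\frac1{2(1+v)}-\frac1{2v}<0$. Hence there is $\kappa>0$, depending only on $\lambda$, such that
\begin{equation}\label{eq:sigma}
\sigma(v)\ge\kappa\min\{v,\,|v-1/\lambda|\}\qquad\text{for all }v\in[0,1].
\end{equation}

Next consider $R$ on the box $[0,1]\times[0,\lambda]^m$, where $1/4\le M\le\lambda$. Its first two coefficients are
\[
A-aV=\frac{r(V-\omega)}2,\qquad B-a(\ln2-V)=a\ln\frac1{1-r}-(A-aV)-r\gamma ,
\]
and both are $O(r)$. The derivative of its last two terms with respect to $v$ is $a\ln\frac{2M}{1+v}=O(r)$. Also $|\partial R/\partial z_i|=p_i|\omega+1+\ln M|\le p_iK_0$. Therefore
\begin{equation}\label{eq:lip}
|R(v,z)-R(v',z')|\le O(r)\,|v-v'|+K_0\sum_ip_i|z_i-z_i'| .
\end{equation}

\textbf{Case 1. $v\le1/(2\lambda)$.}
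Compare with the column $(1,0,0)$, at which $\Delta=A+B+r\gamma-a\ln(1/a)=0$. We have $\sigma(v)\ge\kappa v$ by \eqref{eq:sigma}. Since $z_i\le\lambda v\le1/2$, we have $\phi(z_i)\le0$. The terms containing $\gamma$ change by $O(rv)$, and so does $R$, by \eqref{eq:lip}. For small $r$, \eqref{eq:split} gives
\[
\Delta(1,v,z)\ge\big(\kappa/2-O(r)\big)v\ge Gv .
\]

\textbf{Case 2. $v>1/(2\lambda)$.}
Let $d=|v-1/\lambda|$, so that $\sigma(v)\ge\kappa d$. Let $z_i^\circ$ be the point of $[1/\lambda,1]$ nearest to $z_i$. We use \eqref{eq:split} and \eqref{eq:lip} to compare with the column $(1,1/\lambda,z^\circ)$, one light coordinate at a time.
\begin{itemize}
\item If $z_i>1$, then $z_i-z_i^\circ\le\lambda v-1\le\lambda d$. This coordinate contributes at least $-O(p_id)$ to the difference.
\item If $z_i=1/\lambda-t$ with $t>0$, convexity of $\phi$ on $[0,1/\lambda]$ gives $\phi(z_i)-\phi(1/\lambda)\le t\ln\lambda$. This coordinate contributes at least $p_it(\lambda\gamma-K_0-\ln\lambda)\ge0$.
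\end{itemize}
For small $r$, it follows that
\[
\Delta(1,v,z)-\Delta(1,1/\lambda,z^\circ)\ge\big(\kappa/2-O(r)\big)d\ge0 .
\]

On the box $\{1\}\times\{1/\lambda\}\times[1/\lambda,1]^m$, the function $W$ is affine and $\mu$ is convex. So $\Delta$ attains its minimum there at a vertex. Each vertex is $s_S/\lambda$ for a set $S$ that contains $+$ but not $-$. Write $t=P(S)$. Then $\sum_ip_is_S(i)=r(\lambda+1)/2+(\lambda-1)(t-1/2)$, and hence
\[
W(s_S)=\frac{\lambda+1}2(2A+r\omega)+\omega(\lambda-1)\Big(t-\frac12\Big)=g\Big(\frac12\Big)+g'\Big(\frac12\Big)\Big(t-\frac12\Big).
\]
This is the tangent to $g$ at $1/2$, while $\mu(s_S)=g(t)$. By \eqref{eq:g}, $g''\le-(\lambda-1)^2/\lambda$. For a NO instance, $|t-1/2|\ge r/(2T)$. Therefore
\[
\Delta(s_S/\lambda)\ge\frac1\lambda\cdot\frac{(\lambda-1)^2}{2\lambda}\cdot\frac{r^2}{4T^2}=G\ge Gv .\qedhere
\]
\end{proof}

\end{document}
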